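\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[textwidth=162mm,textheight=237mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\title[The second smallest canonical volume]{The second smallest canonical volume of threefolds\\ with positive geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a complex projective threefold of general type with a nonzero canonical
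form, the canonical volume is either \(1/30\) or at least \(1/20\).
We prove this gap and show that the volume equals \(1/20\) exactly when the
canonical model is a hypersurface of degree \(21\) in \(\PP(1,3,4,5,7)\).
The main step shows that a nonzero holomorphic two-form forces the volume
to exceed \(1/20\).
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

The canonical volumes of threefolds of general type form a discrete set.
Once the least volume in a class of threefolds is known, one can ask how far
it lies from the next value, and which varieties take that value. We answer
both questions for threefolds with positive geometric genus.

All varieties are complex. As usual, \(P_m(X)\) is the \(m\)-th plurigenus,
\(p_g(X)=P_1(X)\), and \(\Vol(X)\) is the top self-intersection of the
canonical divisor of a minimal model. The numbers \(q(X)\) and
\(h^{2,0}(X)\) are those of a resolution.

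\begin{theorem}\label{thm:gap}
Suppose that \(X\) is a projective threefold of general type with canonical
singularities, and that \(p_g(X)>0\). Then
\[
 \Vol(X)=\frac1{30}\qquad\text{or}\qquad \Vol(X)\ge\frac1{20}.
\]
Both \(1/30\) and \(1/20\) are attained.
\end{theorem}

By \cite[Theorem 1.2]{BDY}, the canonical models of volume \(1/30\) are
hypersurfaces \(X_{28}\subset\PP(1,3,4,5,14)\). Outside this one family,
the optimal lower bound is therefore \(1/20\). Most of the proof concerns
threefolds carrying a two-form.

\begin{theorem}\label{thm:form}
Let \(X\) be as in Theorem~\ref{thm:gap}. If \(h^{2,0}(X)>0\), and in
particular if \(\chi(\mathcal O_X)>0\), then \(\Vol(X)>1/20\).
\end{theorem}

The second value also belongs to a single family.

\begin{theorem}\label{thm:model}
Let \(X\) be as in Theorem~\ref{thm:gap}. Then \(\Vol(X)=1/20\) if and only
if the canonical model of \(X\) is a hypersurface
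\(X_{21}\subset\PP(1,3,4,5,7)\). In that case the canonical ring is the
coordinate ring of the hypersurface, \(p_g(X)=1\), and
\(q(X)=h^{2,0}(X)=0\).
\end{theorem}

For \(p_g\ge2\), the least volume is \(1/3\) by Chen \cite{Chen}.
For \(p_g=1\), Chen--Chen obtained the bound \(1/75\) in general
\cite[Corollary 1.7]{CC3}, and the optimal bound \(1/30\) when
\(\chi(\mathcal O_X)\le0\) \cite[Theorem 1.1]{CC0}. The hypersurface
\(X_{21}\) comes from Iano-Fletcher's list \cite{IF}, and its basket appears
in the numerical classification of \cite[Section 4]{CC0}.
Bie--Du--Yu recently proved \(\Vol(X)\ge1/30\) whenever \(p_g>0\), with
strict inequality if \(\chi(\mathcal O_X)>0\) \cite[Theorem 1.1]{BDY}.
Theorems~\ref{thm:gap} and~\ref{thm:form} strengthen the two parts of that
result. We do not use it, so we also obtain a new proof of it, free of
machine computation. We do not determine the least volume with
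\(p_g>0\) and \(\chi>0\), nor the third value for \(p_g>0\). The latter is
at most \(1/14\), the volume of \(X_{12,15}\subset\PP(1,3,4,5,6,7)\).

Our starting point is the differential method of Yu \cite[Section 3]{Yu},
on which \cite{BDY} also rests. A canonical form \(s\) and a two-form
\(\alpha\) define a rational vector field \(v\). Yu's polar square of \(s\),
a second Rankin--Cohen bracket in the sense of \cite{Zagier}, gives a
rational function \(t\). We take from \cite{Yu} this construction, the local
time coordinate along a transverse component of \(\dv(s)\), and the
Jacobian argument for a subfield of index two. As in those papers, we
compare Laurent coefficients by the classical Kowalevski--Painlev\'e method.

The new step is to control all derivatives \(t,vt,v^2t,\dots\) along every
divisorial valuation. The function \(t\) is a Schwarzian derivative along
the leaves of \(v\). Whenever its derivatives have larger poles than the
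canonical divisor accounts for, their leading terms come from the Schwarzian
derivative of a \emph{polynomial} in one variable. The excess pole is
small when the degree of this polynomial is large. We obtain a semiample
divisor \(H\) with \(K\cdot H^2\le3K^3\), without any hypothesis on the
plurigenera. If \(K^3\le1/20\), then \(H\) is so small that \(t\) satisfies
one of a few types of differential equation, and these can be excluded
by hand.

Section~\ref{sec:prelim} fixes the tools, and Section~\ref{sec:schwarz}
constructs \(t\) and \(H\). Sections~\ref{sec:poly}--\ref{sec:two} prove
Theorem~\ref{thm:form}. Theorem~\ref{thm:gap} follows in
Section~\ref{sec:volume}, and Theorem~\ref{thm:model} is proved in
Section~\ref{sec:model}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models, sections, and known bounds}

Let \(Z\) be the canonical model of \(X\), let \(Y\) be a terminal minimal
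model, and put \(L=\CC(X)\). Fix a nonzero canonical form \(s\). On a smooth
projective model \(\pi:W\to Z\) set
\[
 Q=\pi^*\dv_Z(s),\qquad V=Q^3=\Vol(X),\qquad \cE_m=s^{-m}H^0(W,mK_W).
\]
A nonzero function \(\phi\) lies in \(\cE_m\) exactly when
\(\dv\phi+mQ\ge0\), and it suffices to test this at the prime divisors of
\(Z\). The letters \(E,S,T\) denote prime divisors on smooth models,
identified with their strict transforms. Write \(a_E\) for the coefficient
of \(E\) in \(Q\), and \(k_E\) for the order of the three-form \(s\) along
\(E\). Since \(Z\) is canonical, \(k_E\ge a_E\ge0\). In particular
\(a_E>0\) implies \(k_E\ge1\).

We use the implications
\begin{equation}\label{eq:known}
 q(X)>0\ \Longrightarrow\ V\ge\tfrac38,\qquad\qquad
 P_2(X)\ge2\ \Longrightarrow\ V\ge\tfrac1{14},
\end{equation}
from \cite[Theorem 1.5]{Jiang} and \cite[Proposition 4.2]{CC3}.
Accordingly, we assume \(q(X)=0\) from now on. If \(F\) is a general fibre
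of a fibration \(W\to\PP^1\) and \(Q-\mu F\) is \(\QQ\)-linearly equivalent
to an effective divisor, then canonical restriction
\cite[Proposition 2.1]{Yu} gives
\begin{equation}\label{eq:pencil}
 V\ge\mu^3/(1+\mu)^2.
\end{equation}

\subsection{Polar divisors and initial forms}

For a finitely generated graded domain \(\mathcal A\) of dimension \(d\),
let \(e(\mathcal A)=\lim_{x\to1^-}(1-x)^d\sum(\dim\mathcal A_m)x^m\).
A hypersurface ring of degree \(m\) with weights \(d_i\) has
\(e=m/\prod d_i\). An extension of degree \(\delta\) on fraction fields
multiplies \(e\) by at least \(\delta\), and a finite birational extension
preserves it.

Give functions \(\phi_i\in L\) positive integral weights \(d_i\). Their
\emph{polar divisor} \(M\) has coefficients
\[
 m_E=\max_i\{0,\,-\ord_E(\phi_i)/d_i\}.
\]
On a sufficiently high model, \(M\) is the pullback of \(\{\sigma=0\}\)
under the morphism to \(\Proj\mathcal A\), where
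\(\mathcal A=\CC[\sigma,\sigma^{d_i}\phi_i]\). Thus \(M\) is semiample, and
the formula for \(m_E\) remains valid on higher models. We always choose
\(W\) high enough for the polar divisors in use. The divisor \(Q\) is the
polar divisor of the normalized generators of the canonical ring. If the
\(\phi_i\) generate a subfield of finite index \(\delta\), then
\(M^3=\delta e(\mathcal A)\). An intersection number of nef divisors does
not decrease when a factor is replaced by a larger nef divisor; we use this
without comment.

Suppose \(m_E>0\) and \(\ord_E\psi\ge-dm_E\). The \emph{initial form}
\(\bar\psi\) of weight \(d\) is the class of \(\psi\) modulo functions of
order greater than \(-dm_E\). The \(\bar\phi_i\) generate the coordinate
ring of the image of \(E\) in \(\Proj\mathcal A\). If sections of multiples
of \(M\), defined on a neighbourhood of \(E\), have initial forms generating
a ring \(\mathcal B\) of dimension three, then \(M^2E\ge e(\mathcal B)\).

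We shall meet hypersurfaces in \(\PP(1,2,3,4,5)\) and \(\PP(1,3,4,5,7)\).
By adjunction, one that is birational to \(X\) has degree at least \(16\)
or \(21\), respectively.

\subsection{Restriction to curves}

The following is Chen--Chen's curve inequality, with the fractional parts
\(\{\,\cdot\,\}\) retained.

\begin{lemma}\label{lem:curve}
Let \(F\) be an irreducible general member of a free linear system on \(W\),
and let \(C\) be a general fibre of a fibration of \(F\) over a curve.
Suppose that \(Q\sim_\QQ\mu F+N_1\) and \(Q|_F\equiv\beta C+N_2\), with
\(\mu,\beta>0\) and \(N_1,N_2\ge0\). Write \(Q|_C=\sum a_ix_i\), and put
\(\xi=\sum a_i\) and \(\lambda=1+\mu^{-1}+\beta^{-1}\). Then
\begin{equation}\label{eq:curve}
 \lambda\xi\ge2g(C)-2+\sum_i\{ma_i\}\qquad(m\ge1).
\end{equation}
Consequently \(\xi>3/10\) if \(\lambda\le19/2\), \(\xi\ge1/3\) if
\(\lambda\le8\), and \(\xi\ge2/5\) if \(\lambda\le7\).
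\end{lemma}

\begin{proof}
Two applications of Kawamata--Viehweg vanishing, as in the proof of
\cite[Theorem 2.3]{CC0}, show that for large \(m\) the restriction of
\(|mK_W|\) to \(C\) has moving part of degree at least
\(2g(C)-2+(m-\lambda)\xi\). This degree is at most
\(\sum\lfloor ma_i\rfloor\). That proves \eqref{eq:curve} for large \(m\),
and hence for all \(m\) by periodicity.

Let \(b\) be the denominator of \(\xi\). As \(g(C)\ge2\), a suitable \(m\)
gives \(\lambda\xi\ge3-1/b\). If \(\lambda\le19/2\) and \(\xi\le3/10\),
then \(b\le6\), so \(\xi\le1/4\) and \(\lambda\xi<5/2\), a contradiction.
If \(\xi<1/3\), then \(9\xi\le3-3/b\), so \(\lambda>9\). If
\(\lambda\le7\) and \(\xi<2/5\), then \(b\le4\), so \(\xi\le1/3\) and again
\(\lambda\xi<5/2\).
\end{proof}

\subsection{Derivations along a divisor}

\begin{lemma}\label{lem:der}
Let \(v\) be a derivation of \(L\), and let \(E\) be a prime divisor.
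\begin{enumerate}
\item[(a)] If \(\phi_1,\phi_2,\phi_3\) have algebraically independent leading
terms along \(E\), then
\(\ord_E(v\phi/\phi)\ge\min_i\ord_E(v\phi_i/\phi_i)\) for every
\(\phi\ne0\) in \(L\) or in a finite extension of \(L\).
\item[(b)] Suppose \(y_1,y_2\) have algebraically independent residues on
\(E\), and \(vy_1,vy_2\) are regular along \(E\). If \(v\) is not regular
along \(E\), then \(\ord_E(v\phi/\phi)\le-2\) whenever \(\ord_E\phi\ne0\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the forms \(d\phi_i/\phi_i\) are a basis of \(\Omega^1(\log E)\) at
the generic point, also after a finite extension. In (b), complete
\(y_1,y_2\) by a uniformizer \(x\). Then \(v-v(x)\partial_x\) is regular, so
\(v(x)\) has a pole and \(\ord_E(v\phi/\phi)=\ord_Ev(x)-1\).
\end{proof}

\section{Reduction to a Schwarzian function}\label{sec:schwarz}

In Sections~\ref{sec:schwarz}--\ref{sec:two} we fix a nonzero holomorphic
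two-form \(\alpha\). Define a derivation \(v\) of \(L\) by
\(d\phi\wedge\alpha=v(\phi)s\), and write \(\phi'=v(\phi)\). Since
\(\alpha\) is closed, the flow of \(v\) preserves \(s\).

\subsection{The function \texorpdfstring{\(t\)}{t}}

This subsection restates material of \cite[Section 3]{Yu}; we include the
short proofs. Cover \(Z\) by finitely many affine charts \(U\) on which a
multiple \(rK_Z\) is trivial. Let \(f^r\) be the coefficient of \(s^r\) in a
trivialization, and let \(U^\sharp\) be the normalization of \(U\) in
\(L(f)\). This is an index-one cover, and \(s/f\) generates its canonical
sheaf. By normality, \(v_0=fv\) preserves the regular functions on
\(U^\sharp\). Put
\[
 f_j=v_0^jf,\qquad c_j=\frac{f_j}{j!\,f^{j+1}}.
\]
Then
\begin{equation}\label{eq:c}
 c_1=f'/f,\qquad c_j'=(j+1)(c_{j+1}-c_1c_j),
\end{equation}
so every \(c_j\) lies in \(L\).

Call a component \(T\) of \(\dv_Z(s)\) \emph{transverse} if
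\(\alpha|_T\ne0\). Such a component exists. Indeed, \(K_W\) is big, so
\(\sum k_E\int_E\alpha\wedge\bar\alpha>0\), while the divisors exceptional
over \(Z\) are uniruled \cite{HM} and contribute zero. At a general point of
a transverse component of multiplicity \(\ell\), the closed form \(\alpha\)
is \(dy_1\wedge dy_2\). Integrating \(s\) along its kernel gives analytic
coordinates \((x,y_1,y_2)\) with
\begin{equation}\label{eq:time}
 \tau=x^{\ell+1},\qquad s=d\tau\wedge dy_1\wedge dy_2,\qquad v=\partial_\tau.
\end{equation}
Put \(\gamma_\ell=\frac14\bigl((\ell+1)^{-2}-1\bigr)\). For \(\ell\ge1\)
these numbers are nonzero and distinct.

\begin{proposition}\label{prop:t}
There is \(t\in L\) such that, on every chart,
\begin{equation}\label{eq:t}
 t=c_2-\tfrac34c_1^2+g/f^2
\end{equation}
with \(g\) regular on \(U^\sharp\). Along a transverse component of
multiplicity \(\ell\), its leading term is \(\gamma_\ell\tau^{-2}\). The
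functions \(t,t'\) are algebraically independent.
\end{proposition}

\begin{proof}
We have \(c_2-\frac34c_1^2=v^2(f^{1/2})/f^{1/2}\). Multiplying \(f\) by a
unit \(u\) changes this expression by \(f^{-2}v_0^2(u^{1/2})/u^{1/2}\).
After multiplication by \(s^2\), the differences between charts therefore
form a cocycle in \(\mathcal O_Z(2K_Z)\). Since
\(H^1(Z,\mathcal O_Z(2K_Z))=0\), we obtain \(t\). Its leading term follows
from \(c_1\sim\frac\ell{\ell+1}\tau^{-1}\). In particular \(t'\ne0\).

If \(t'\) were algebraic over \(\CC(t)\), then \(dt/t'\) would be a rational
form on the base \(\PP^1\) of the Stein factorization of \(t\). It has a pole
at some point. Since \((dt/t')\wedge\alpha=s\) is holomorphic, \(\alpha\)
restricts to zero on every component of the fibre over that point. Hence
\(\int_F\alpha\wedge\bar\alpha=0\) for a general fibre \(F\), which means
\(t'=0\).
\end{proof}

\subsection{The polar divisor of its derivatives}

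Give \(c_j\) weight \(j\), and \(t^{(j)}\) weight \(j+2\). For a polynomial
\(p(z)\) with \(p(0)=1\), put
\[
 d\tau=p\,dz,\qquad
 t_p=\frac{\partial_\tau^2(p^{1/2})}{p^{1/2}}=\frac{2pp_{zz}-3p_z^2}{4p^4},
 \qquad \mathsf t_j(p)=(\partial_\tau^jt_p)|_{z=0}.
\]
The \emph{translates} of \(p\) are the polynomials
\(p(z_0+z/p(z_0))/p(z_0)\). As \(z_0\) moves with time \(\tau\), their
coefficients obey the recursion in \eqref{eq:c}. Differentiating
\eqref{eq:t} thus gives
\begin{equation}\label{eq:tj}
 t^{(j)}=\mathsf t_j(c_1,\dots,c_{j+2})
 +\sum_{i=0}^j\frac{v_0^ig}{f^{i+2}}\,
 (\text{a polynomial of weight \(j-i\) in the \(c\)'s}).
\end{equation}

The sequence \((\mathsf t_j(p))_j\) determines \(p\). Indeed, the solutions
of \(\psi_{\tau\tau}=t_p\psi\) with \(\psi(0)=1\) are
\((1+\kappa z)p^{1/2}\). Thus \(t_p\) determines the coordinate \(z\) up to
\(z\mapsto z/(1+\kappa z)\), and is unchanged by this substitution. The
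unique pole of \(p\,dz\) must stay at infinity, so \(\kappa=0\).

Choose \(N_0\) such that, on every chart, \(f_0,\dots,f_{N_0}\) generate the
ideal of all the \(f_j\). By noetherianity we can fix \(n\ge5\) such that
\(\mathsf t=(\mathsf t_0,\dots,\mathsf t_n)\) is injective on polynomials of
degree at most \(N_0\). Being weighted homogeneous, \(\mathsf t\) is also
finite.

For a divisor \(E\) whose centre meets \(U\), extend \(\ord_E\) to \(L(f)\),
so that \(\ord_Ef=a_E\). Define
\[
 \rho_E=\sup_{j\ge1}\{a_E,\,-\ord_E(c_j)/j\},\qquad H=\sum\rho_EE.
\]

\begin{proposition}\label{prop:H}
The divisor \(H\) is the polar divisor of \(t,\dots,t^{(n)}\) together with
the normalized generators of the canonical ring. In particular it is
semiample and independent of the charts. For all \(j\) we have
\(\ord_Et^{(j)}\ge-(j+2)\rho_E\).

If \(\rho_E>a_E\), then \(p_E=1+\sum\bar c_jz^j\) is a polynomial of degree
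\(N_E\) with \(1\le N_E\le N_0\), and
\begin{equation}\label{eq:N}
 \overline{t^{(j)}}=\mathsf t_j(p_E),\qquad a_E\ge\frac{N_E}{N_E+1}\,\rho_E.
\end{equation}
\end{proposition}

\begin{proof}
The number \(w=\rho_E-a_E\) is the least \(w\ge0\) such that
\(\ord_Ef_j\ge a_E-jw\) for all \(j\). For \(j>N_0\) we have
\(\ord_Ef_j\ge\min_{i\le N_0}\ord_Ef_i\). So if \(w>0\), equality holds for
some \(j\ge1\) and for no \(j>N_0\). The largest such \(j\) is \(N_E\), and
\(0\le\ord_Ef_{N_E}=a_E-N_Ew\) is the inequality in \eqref{eq:N}.

Formula \eqref{eq:tj} gives the bound on \(t^{(j)}\). When \(w>0\), the sum
in \eqref{eq:tj} has a smaller pole, which identifies the initial forms.
Since \(p_E\ne1\), one of \(\mathsf t_0(p_E),\dots,\mathsf t_n(p_E)\) is then
nonzero. This proves the first assertion.
\end{proof}

Initial forms are taken with respect to \(H\) unless stated otherwise. We put
\(N_E=0\) if \(\rho_E=a_E\). A prime divisor of \(Z\) that is not transverse
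has \(N_E=0\): either \(f\) is a unit there, or \(v_0\) preserves its ideal.
We write \(H_j\le H\) for the polar divisor of \(t,\dots,t^{(j)}\), and
\(h_j(E)\) for its coefficients.

When \(N_E>0\), let \(\Lambda_E=\Spec\CC[\bar c_1,\bar c_2,\dots]\), an
irreducible weighted cone of polynomials. The map \(\mathsf t\) is finite and
birational from \(\Lambda_E\) onto the cone over the image of \(E\) under
\(H\). We record that
\begin{equation}\label{eq:low}
 N_E=1\ \Longrightarrow\ \bar t\ne0,\qquad\qquad
 N_E=2\ \Longrightarrow\ (\bar t,\bar t')\ne(0,0).
\end{equation}
This follows from \(\mathsf t_0=c_2-\frac34c_1^2\) and
\(\mathsf t_1=3c_3-6c_1c_2+3c_1^3\).

Say that \(v\) is \emph{tame} at \(E\) if \(\ord_E(\phi'/\phi)\ge-\rho_E\) for
all \(\phi\ne0\). In that case \(v\) induces a derivation of weight one on
initial forms.

\begin{lemma}\label{lem:tame}
Let \(\rho_E>0\).
\begin{enumerate}
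\item[(a)] If the \(\overline{t^{(j)}}\) generate a ring of dimension three,
then \(v\) is tame at \(E\), the forms \(\bar t,\bar t',\bar t''\) are
algebraically independent, and \(\rho_E\in\ZZ\).
\item[(b)] Suppose \(N_E>0\), and \(H^2E>0\) or \(QHE>0\). Then
\(d=\dim\Lambda_E\) is three if \(H^2E>0\), and two otherwise. The
derivation \(v\) is tame at \(E\), the forms \(\bar c_1,\dots,\bar c_d\) are
algebraically independent, and \(\Lambda_E\) is stable under translation.
In particular \(N_E\ge d\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), apply Lemma~\ref{lem:der}(a) to three of the \(t^{(j)}\) with
independent initial forms. In (b) with \(d=3\), use three of the \(c_j\).
If \(d=2\), the condition \(QHE>0\) provides a regular function \(y\) on
\(U\) whose residue is transcendental over the function field of the curve
to which \(H\) maps \(E\). Use \(y\) and two of the \(c_j\), noting that
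\(y'=v_0(y)/f\). This proves tameness.

If a differential field generated by one element has transcendence degree
\(d\), then that element and its first \(d-1\) derivatives are independent.
Apply this to \(\bar t\) and to \(\bar c_1\). In (a) we get
\(\rho_E=\ord_E(t/t')\). In (b), the flow of the induced derivation is
translation.
\end{proof}

Let \(\theta\) be the maximum of \(1\) and the ratios \(\rho_E/a_E\) for which
\(N_E>0\) and \(QHE>0\). Such an \(E\) has \(N_E\ge2\), so \eqref{eq:N} gives
\(\theta\le3/2\). It also gives \(H\le2Q\). Hence
\begin{equation}\label{eq:main}
 QH^2=\sum\rho_E\,QHE\le\theta\sum a_E\,QHE=\theta\,Q^2H\le2\theta V\le3V.
\end{equation}
If \(\theta>4/3\), there is a divisor \(E\) with
\begin{equation}\label{eq:quadratic}
 QHE>0,\qquad N_E=2,\qquad 3\rho_E>4a_E.
\end{equation}
Its cone \(\Lambda_E\) consists of all polynomials \(1+c_1z+c_2z^2\).

\subsection{Local expansions}

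\begin{lemma}\label{lem:exp}
\begin{enumerate}
\item[(a)] Suppose \(t,t',t''\) are algebraically independent, and \(t'''\) is
a polynomial in them of weight at most six. Then \(t\) is a Laurent series in
\(\tau\) along every transverse component.
\item[(b)] If \(t''\) is a polynomial in \(t,t'\) of weight at most seven, then
its weight is four. Put \(r=6\) in this case. Put \(r=4\) if instead
\begin{equation}\label{eq:second}
 (t-\kappa)t''=\tfrac12t'^2+\kappa't^3+
 (\text{a polynomial in \(t,t'\) of weight at most five}).
\end{equation}
In either case there is a formal power series \(\Psi\), depending only on the
equation, such that \(t=\tau^{-2}\Psi(\tau,b\tau^r)\) along every transverse
component, for some function \(b(y_1,y_2)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the coordinates \eqref{eq:time}, and write \(\gamma=\gamma_\ell\).
In (a), let \(J=dt\wedge dt'\wedge dt''/s\). As \(v\) preserves \(s\), we have
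\(J'/J=\partial t'''/\partial t''\). A logarithmic derivative is
\(O(\tau^{-1})\), so the monomial \(tt''\) does not occur. In the polynomial
case of (b), the monomial \(t^2t'\) does not occur, since nothing could cancel
its pole.

In both cases the part of weight six is now \(At'^2+Bt^3\), and its leading
pole must cancel: \(B\gamma=-4A\). Because \(t,t'\) are independent, some
\(\partial t/\partial y_i\) is nonzero. Its leading term is
\(\eta\tau^{\epsilon-2}\) with \(\epsilon>0\). Differentiate the equation
with respect to \(y_i\). The coefficient of \(\tau^{\epsilon-6}\) is
\(-4A\gamma(\epsilon+1)\eta\), so \(A=B=0\). In (b) the monomial \(tt'\) is
then excluded by its pole.

The three equations have top parts
\[
 t'''=(12/\gamma)tt',\qquad t''=(6/\gamma)t^2,\qquad
 tt''=\tfrac12t'^2+(4/\gamma)t^3.
\]
In particular each determines \(\gamma\). Write \(t=\sum b_i\tau^{i-2}\), with
\(i\in\frac1{\ell+1}\ZZ_{\ge0}\). The equations express, respectively,
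\[
 (i+1)(i-4)(i-6)b_i,\qquad(i+1)(i-6)b_i,\qquad(i+1)(i-4)b_i
\]
as combinations of products of earlier coefficients whose indices sum to
\(i\) minus a nonnegative integer. By induction \(b_i=0\) for \(i\notin\ZZ\).
In the last two cases, \(b_i\) is a fixed polynomial in \(b_r\) of degree at
most \(i/r\).
\end{proof}

For the next three sections we suppose, for a contradiction, that
\(V\le1/20\). Then \eqref{eq:main} becomes
\begin{equation}\label{eq:budget}
 QH^2\le\theta/10\le3/20.
\end{equation}

\section{Exclusion of the surfaces of polynomials}\label{sec:poly}

\begin{proposition}\label{prop:poly}
No divisor \(S\) has \(N_S>0\) and \(H^2S>0\). Consequently \(QH^2=H^3\).
\end{proposition}

\begin{proof}
The second assertion follows from the first, since
\(H^3-QH^2=\sum(\rho_E-a_E)H^2E\). Suppose \(S\) exists, and let
\(\mathcal C=\CC[\Lambda_S]\). By Lemma~\ref{lem:tame}, \(N_S\ge3\), the
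number \(\rho_S\) is an integer, and \(H^2S\ge e(\mathcal C)\ge1/6\). From
\(\frac34\rho_SH^2S\le a_SH^2S\le3/20\) we obtain \(\rho_S=1\) and
\(e(\mathcal C)\le1/5\). The irreducible relation among
\(\bar c_1,\dots,\bar c_4\) therefore has weight four, because \(5/24>1/5\).
Write it as
\begin{equation}\label{eq:c4}
 \bar c_4=G(\bar c_1,\bar c_2,\bar c_3).
\end{equation}
Differentiation gives
\(\mathcal C=\CC[\bar c_1,\bar c_2,\bar c_3]=\CC[\bar c_1,\bar t,\bar t']\).
The ideal \((\bar t,\bar t')\) does not contain \(\bar t''\). Otherwise it
would contain every \(\overline{t^{(j)}}\), contrary to the injectivity of
\(\mathsf t\). Thus \(\mathcal C\) is free over
\(\CC[\bar t,\bar t',\bar t'']\) with basis \(1,\bar c_1,\bar c_1^2,\bar c_1^3\).

Let \(Z_0\) be the normalization in \(L\) of \(\PP=\PP(1,2,3,4)\), with affine
coordinates \(t,t',t''\). The divisor \(S\) lies on \(Z_0\). It is unramified
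over the hyperplane at infinity and has residue degree four, so
\(H_2^2S=1/6\). Let \(E\) be any divisor on \(Z_0\), lying over a surface of
degree \(d_E\). Then \(H_2^2E\ge d_E/24\). Moreover \(N_E\ne1,2\), since by
\eqref{eq:low} such a divisor has image of dimension at most one in \(\PP\).
So \(a_E\ge\frac34\rho_E\), and \(QH_2^2\le3/20\) gives
\begin{equation}\label{eq:rest}
 \sum_{E\subset Z_0,\ E\ne S}\rho_Ed_E
 \le32\Bigl(\frac3{20}-\frac{a_S}6\Bigr)\le\frac45.
\end{equation}
A divisor at infinity has \(\rho_E\ge1\). Hence \(S\) is the only one,
\([L:\CC(t,t',t'')]=4\), and every other divisor has \(d_E\ge2\).

\smallskip\noindent\textbf{The case \(N_S\ge5\).}
Now \(a_S\ge5/6\), and \eqref{eq:rest} gives \(\rho_E\le8/45<1/5\) for
\(E\ne S\) on \(Z_0\). Thus \(t'''\) is regular along \(E\). If \(a_E>0\),
Lemma~\ref{lem:der}(b), applied to \(f^r\), shows that \(v\) is regular along
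\(E\), since otherwise \(\rho_E\ge2\). If \(a_E=0\), then \(\rho_E=0\). In
both cases no \(t^{(j)}\) has a pole along \(E\). It follows that
\(H_n=H_2\), and that the image of \(S\) is the whole hyperplane at infinity
of the model defined by \(t,\dots,t^{(n)}\).

On the other hand \(QH^2\ge5/36>2/15\), so \(\theta>4/3\). The divisor in
\eqref{eq:quadratic} maps into that hyperplane. By the injectivity of
\(\mathsf t\), the cone \(\Lambda_S\) contains all quadratic polynomials.
Hence \(G\) is a multiple of \(c_1c_3\). A general \(p\in\Lambda_S\) has
degree \(N=N_S\) and at least three distinct roots. Applying \eqref{eq:c4} to
its translates gives \(p\,p_{zzzz}=\kappa\,p_zp_{zzz}\). So \(p_{zzz}\) is a
nonzero multiple of \(p^\kappa\), and \(\kappa=1-3/N\).

At a root of multiplicity \(\ell\), the order \(\ell-3\ell/N\) of \(p_{zzz}\)
is an integer. There are therefore exactly three roots, each with
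\(\ell=N/3\ge2\), and this order is \(\ell-1\). For \(\ell\ge3\) the order
would be \(\ell-3\). Thus \(p\) is the square of a cubic, which we may
normalize to \(z^3+az+b\). Then \(p_{zzz}=120z^3+48az+12b\) is proportional
to the cubic only if \(a=b=0\), a contradiction.

\smallskip\noindent\textbf{The case \(N_S\le4\).}
Homogenize \eqref{eq:c4} to an irreducible form of degree \(d\) in the
coefficients \(c_0,\dots,c_4\) of a quartic. It is invariant under
translation. So it is a highest weight vector for \(\mathrm{SL}_2\), of weight
\(8-4d\), and \(d\le2\). The form is therefore \(c_4\) or
\(12c_0c_4-3c_1c_3+c_2^2\). In particular \(\Lambda_S\) contains
\[
 p=1-2z+3z^2-4z^3+\kappa z^4,\qquad\text{with }\kappa=0\text{ or }\kappa=5/4.
\]
We may compute \(t_p\) in the coordinate \(\zeta=z/(1+z)\). There
\(d\tau=(1+\varphi)\,d\zeta\), where
\[
 \varphi=(\kappa-5)\zeta^4+(6\kappa-24)\zeta^5+(21\kappa-70)\zeta^6
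 +(56\kappa-160)\zeta^7+\cdots.
\]
Hence \(t_p=\frac12\varphi_{\zeta\zeta}+O(\zeta^6)\) and
\(\tau=\zeta+O(\zeta^5)\). So \(\mathsf t_0(p)=\mathsf t_1(p)=0\), while
\(\mathsf t_2(p),\dots,\mathsf t_5(p)\) are nonzero. Modulo
\((\bar t,\bar t')\), the initial forms of \(t''',t^{(4)},t^{(5)}\) are thus
nonzero multiples of \(\bar t''\bar c_1,\bar t''\bar c_1^2,\bar t''\bar c_1^3\).
Together with \(1\), they are linearly independent over
\(\CC[\bar t,\bar t',\bar t'']\). Taking the top weight of a relation shows
that \(1,t''',t^{(4)},t^{(5)}\) is a basis of \(L\) over \(\CC(t,t',t'')\).

Let \(\phi\) belong to this basis, so that it has weight at most seven.
Consider the trace of \(\phi s\), a rational three-form on \(\PP\). Since
\(k_S\ge1\), its pole at infinity has order at most six. Along any other
divisor \(E\) of \(Z_0\), either \(\rho_E=0\) and \(\phi s\) is regular, or
\(\ord_E(\phi s)\ge1-\lfloor7\rho_E\rfloor\). By \eqref{eq:rest} this order
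is at least \(-1\). It is negative only if \(\rho_E\ge2/7\), and such
divisors have total degree at most two. Trace preserves regular and
logarithmic forms, so the trace of \(\phi s\) is a section of
\(\mathcal O_\PP(-10+6+2)\). It vanishes for all four \(\phi\), which
contradicts the nondegeneracy of the trace pairing.
\end{proof}

\section{Exclusion of three independent derivatives}\label{sec:three}

In this section we suppose that \(t,t',t''\) are algebraically independent.
Let \(\Phi(t,t',t'',t''')=0\) be the irreducible relation, let \(m\ge5\) be
its weight, and let \(\Phi_0\) be its part of weight \(m\). Put
\(\delta=[L:\CC(t,t',t'',t''')]\). By Proposition~\ref{prop:poly} and
\eqref{eq:budget},
\begin{equation}\label{eq:m}
 \frac{\delta m}{120}=H_3^3\le H^3=QH^2\le\frac\theta{10}.
\end{equation}
Recall that \(m\ge16\) if \(\delta=1\).

\subsection{Relations of low weight}

\begin{lemma}\label{lem:eight}
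We have \(\theta>1\) and \(m\ge8\). Hence \(\delta m\ge16\) and
\(\theta\ge4/3\).
\end{lemma}

\begin{proof}
If \(\theta=1\), then \eqref{eq:m} forces \(\delta=2\) and \(m\le6\), so
Lemma~\ref{lem:exp}(a) applies. In the coordinates \eqref{eq:time},
multiplication of \(x\) by a primitive \((\ell+1)\)-th root of unity then
fixes \(t,t',t''\) and \(s\). It also fixes \(J=dt\wedge dt'\wedge dt''/s\).
But \(J\notin\CC(t,t',t'')\), since \(s\) cannot descend to a rational
variety. Thus \(L=\CC(t,t',t'',J)\) is fixed by a nontrivial local
automorphism, which is absurd.

So some \(E\) has \(N_E>0\) and \(QHE>0\). A general \(p\in\Lambda_E\) has at
least two distinct roots, and by Lemma~\ref{lem:tame}(b) the function \(t_p\)
solves the differential equation \(\Phi_0=0\). Near a root of multiplicity
\(\ell\) we have \(t_p\sim\gamma_\ell(\tau-\tau_0)^{-2}\). Near infinity we
have \(t_p\sim\gamma_N\tau^{-2}\), with \(N=\deg p>\ell\).

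If \(m\le7\), multiply \(\Phi_0\) by a monomial to reach weight seven or six.
A relation \(Att'''+Bt't''+Ct^2t'=0\) requires \(12A+6B+C\gamma=0\) for both
\(\gamma=\gamma_\ell\) and \(\gamma=\gamma_N\). It therefore says that
\(t''/t^2\) is constant. A relation \(Att''+Bt'^2+Ct^3=0\) requires
\(6A+4B+C\gamma=0\), and says that \(t'^2/t^3\) is constant. These two
ratios tend to \(6/\gamma\) and \(4/\gamma\), and neither limit is the same
at both places.
\end{proof}

\subsection{The curve of quadratic polynomials}

Let \(\Theta\subset\PP(2,3,4,5)\) be the image of the polynomials
\(1+c_1z+c_2z^2\) under \((\mathsf t_0,\dots,\mathsf t_3)\). We denote the
coordinates of this space by \(t,t',t'',t'''\) as well. With \(u=c_1/2\) we
have \(u'=t-u^2\), and on \(\Theta\)
\[
 t'=-12u(t+u^2),\quad t''=-12(t^2-10tu^2-15u^4),\quad
 t'''=48u(11t^2-14tu^2-45u^4).
\]
Replace \(t'',t'''\) by the coordinates \(x=-(t''+12t^2)/15\) and
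\(y=(t'''+124tt')/60\). Using \(u^3=-tu-t'/12\), we find
\[
 x=t'u+4tu^2,\qquad y=3t'u^2-16t^2u
\]
on \(\Theta\). Both \(1,x,y\) and \(1,x,x^2\) are thus bases of the cubic
extension \(k(u)\) of \(k=\CC(t,t')\). Up to a scalar, the only form of weight
at most eight vanishing on \(\Theta\) is
\[
 G_8=3x^2-t'y+12t^2x+2tt'^2.
\]

\begin{lemma}\label{lem:double}
A form \(\Phi_0\) of weight at most \(17\) that is singular along \(\Theta\)
is divisible by \(G_8\).
\end{lemma}

\begin{proof}
Substitute \(y=(3x^2+12t^2x+2tt'^2)/t'\) in \(t'^3\Phi_0\). A monomial
\(x^iy^j\) of \(\Phi_0\) has \(4i+5j\le17\). So the result is a polynomial
\(R\in\CC[t,t'][x]\) of degree at most six, and only \(y^3\) contributes to
\(x^6\). Let \(\kappa\) be the coefficient of \(y^3\); it has weight at most
two and does not involve \(t'\). Since \(\Phi_0\) is singular along
\(\Theta\), the polynomial \(R\) is divisible by the square of the minimal
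polynomial \(\mu\in\CC[t,t'][x]\) of \(x\), a monic cubic. Hence
\(R=27\kappa\mu^2\). Modulo \(t'\) we have \(R=27\kappa x^3(x+4t^2)^3\), and
\(x^3(x+4t^2)^3\) is not a square. Thus \(\kappa=0\) and \(R=0\).
\end{proof}

\begin{lemma}\label{lem:eighteen}
If \(\theta>4/3\), then \(\delta m\ge18\).
\end{lemma}

\begin{proof}
Take \(E\) as in \eqref{eq:quadratic}, and write \(a=a_E\), \(\rho=\rho_E\),
\(w=\rho-a\). Then \(a<3w\), and \(\Phi_0\) vanishes on \(\Theta\). If the
lemma fails, \((\delta,m)\) is \((2,8)\), \((1,16)\) or \((1,17)\). In the
first case \(\Phi_0=G_8\), up to a scalar.

Let \(\delta=1\). We claim that \(\Phi_0\) is singular along \(\Theta\). If
not, the hypersurface \(\Phi=0\) in \(\PP(1,2,3,4,5)\) and its divisor at
infinity are smooth at the generic point of \(\Theta\), which is the centre
of \(E\). A local equation of that divisor has order \(\rho\) along \(E\).
The form \(s\) vanishes on the divisor, because \(t\) has a pole there. Since
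\(\Theta\) has codimension two, \(k_E+1>2\rho\).

For an upper bound, choose a regular function \(y_0\) on \(U\) with
\(\ord_Ey_0=0\) such that \(c_1,c_2,y_0\) have independent leading terms, as
in Lemma~\ref{lem:tame}. Then \(dc_1\wedge dc_2\wedge dy_0\) has order
\(-3\rho-1\). We also have
\[
 dc_1\wedge dc_2=\frac{f\,df_1\wedge df_2-2f_1\,df\wedge df_2
 +3f_2\,df\wedge df_1}{2f^6}.
\]
Here \(f,f_1,f_2\) have order at least \(a-2w\), and every regular three-form
on \(U^\sharp\) is a regular multiple of \(s/f\). Hence
\(-3\rho\ge-6a+(a-2w)+(k_E+1-a)\). This says \(k_E+1\le3a-w<2\rho\), and the
claim follows.

By Lemma~\ref{lem:double}, \(\Phi_0=G_8G\). As \(G_8\) is smooth at the
generic point of \(\Theta\), the factor \(G\) vanishes on \(\Theta\). Either
it is a multiple of \(G_8\), or it is irreducible of weight nine and involves
\(t'''\). So in all three cases every component of \(\Phi_0=0\) dominates
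\(\PP(2,3,4)\).

Let \(S\) dominate one of these components, and take initial forms with
respect to \(H_3\). By Lemma~\ref{lem:der}(a), applied to \(t,t',t''\), the
derivation \(v\) raises poles along \(S\) by at most \(h_3(S)\). Thus
\(h_4(S)=h_3(S)\), \(H_4^2S\ge H_3^2S\), and \(v\) acts on initial forms. On
\(G_8=0\) we have, modulo lower powers of \(t''\) over \(k\),
\[
 t'''=\frac45\frac{t''^2}{t'}+\cdots,\qquad
 t^{(4)}=\frac{12}{25}\frac{t''^3}{t'^2}+\cdots.
\]
So \(t,t',t^{(4)}\) generate a subfield of index three. Adjoining \(t^{(4)}\)
therefore raises the multiplicity of this component from \(8/120\) to at
least \(3/(2\cdot3\cdot6)=10/120\). Summing over the divisors \(S\) gives
\(H^3\ge H_4^2H_3\ge19/120\) if \(m=17\), and \(H^3\ge20/120\) in the other
two cases. Both contradict \eqref{eq:m}.
\end{proof}

\subsection{The endpoint}

\begin{proposition}\label{prop:three}
The functions \(t,t',t''\) are algebraically dependent.
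\end{proposition}

\begin{proof}
Otherwise Lemmas~\ref{lem:eight} and~\ref{lem:eighteen} give
\(\delta m\ge12\theta\). All inequalities in \eqref{eq:m} are then
equalities, and so is \(QH^2\le\theta Q^2H\) in \eqref{eq:main}.

Choose \(S\) with \(h_3(S)>0\) and \(H_3^2S>0\). From \(HH_3^2=H_3^3\) we get
\(\rho_S=h_3(S)\). Thus Lemma~\ref{lem:tame}(a) applies, and \(H^2S>0\).
Proposition~\ref{prop:poly} gives \(\rho_S=a_S\). Since \(\theta>1\), equality
in \eqref{eq:main} forces \(QHS=0\). By the Hodge index theorem \(Q|_S\) is
numerically trivial, so the centre of \(S\) on \(Z\) is a point.

Every regular function on \(U^\sharp\) is then a constant plus a function of
positive order. By tameness, \(v_0\) sends it to a function of positive
order. So \eqref{eq:tj} expresses each \(\overline{t^{(j)}}\) through the
\(\bar c_i\) and the initial form of \(g/f^2\), which has weight two. These
generate a ring of dimension three. Either \(\bar c_1,\bar c_2,\bar c_3\) are
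independent, or \(\bar c_1,\bar c_2,\overline{g/f^2}\) are. All of them come
from sections of multiples of \(H\) near \(S\), so \(H^2S\ge1/6\). As
\(\rho_S\) is a positive integer, \(H^3\ge1/6>3/20\), a contradiction.
\end{proof}

\section{Exclusion of the second-order equations}\label{sec:two}

By Proposition~\ref{prop:three}, all \(t^{(j)}\) are algebraic over
\(\CC(t,t')\). Let \(W\to B\) be the fibration in curves obtained from
\((t,t')\) by Stein factorization, let \(C\) be a general fibre, and put
\(\xi=QC\). The divisor \(H_n\) is pulled back from the corresponding polar
divisor on \(B\), whose square we denote by \(e\). By \eqref{eq:budget},
\begin{equation}\label{eq:exi}
 e\xi=QH_n^2\le\theta/10.
\end{equation}
Let \(F\) be a general fibre of the Stein factorization of \(t\). Since
\(t\in\cE_4\), we may take \(\mu=1/4\) in Lemma~\ref{lem:curve}.

\begin{lemma}\label{lem:thetaone}
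We have \(\theta=1\), \(H|_F=Q|_F\), and \(e\le3/10\).
\end{lemma}

\begin{proof}
The function \(t\) is regular along any divisor \(E\) meeting \(F\). By
\eqref{eq:low} we have \(N_E\ne1\), so \(H|_F\le\frac32Q|_F\). The poles of
\(t'|_F\) give \(\beta=2/9\), whence \(\xi>3/10\). If \(\theta>1\),
Lemma~\ref{lem:tame}(b) shows that the surface defined by
\(t,\dots,t^{(n)}\) contains at infinity a curve of degree at least
\(e(\CC[\bar c_1,\bar c_2])=1/2\). Then \(e\ge1/2\), contrary to
\eqref{eq:exi}.

So \(\theta=1\). The divisor \(H-Q\) is pulled back from the model on which
\(Q+H\) is ample. A component \(T\) of it on that model has \(QHT=H^2T=0\),
hence \(Q^2T>0\). Thus \(T\) is a transverse component, and \(H\) contracts
it to a point where the coordinate \(\sigma^2t\) is nonzero. It follows that
\(t\) has a pole along every \(E\) with \(\rho_E>a_E\). Hence
\(H|_F=Q|_F\). We may now take \(\beta=1/3\), so \(\xi\ge1/3\) and
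\(e\le3/10\).
\end{proof}

\begin{lemma}\label{lem:twoeq}
We have \(\CC(B)=\CC(t,t')\). Either \(t''\) is a polynomial of weight four in
\(t,t'\), or \eqref{eq:second} is the irreducible relation among
\(t,t',t''\) and \(\xi\ge2/5\).
\end{lemma}

\begin{proof}
The first assertion follows from \(e\ge[\CC(B):\CC(t,t')]/6\). Write
\(t''=G/D\) in lowest terms. If the relation \(Dt''=G\) has weight \(m\), then
\(m/24\le e\), so \(m\le7\) and \(D\) has weight at most three. If \(D\) is
constant, apply Lemma~\ref{lem:exp}(b).

Suppose that \(t^{(j)}\), with \(j\le n\), has a pole of order \(k\) along an
affine curve of weight \(d\). Intersecting with the hyperplane class of
\(\PP(1,2,3)\) gives
\begin{equation}\label{eq:pole}
 e\ge\frac16+\frac{kd}{6(j+2)}.
\end{equation}
If \(D\) involves \(t'\), then \(t'''\) has a triple pole along \(D=0\), and
\eqref{eq:pole} gives \(e>3/10\). So \(D=t-\kappa\). Put
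\(G_0(t')=G(\kappa,t')\), a nonzero polynomial of degree at most two. The
leading term of \(t^{(j+2)}\) along \(D=0\) is \(G_j(t')/D^{j+1}\), where
\[
 G_{j+1}=G_0\,\frac{dG_j}{dt'}-(j+1)t'G_j.
\]
If \(\deg G_0\le1\), then \(G_2\ne0\), and \eqref{eq:pole} gives \(e\ge1/3\).
Thus \(\deg G_0=2\). The poles of \(t''|_F\) now give \(\beta=1/2\), so
\(\xi\ge2/5\) and \(e\le1/4\). Therefore \(m=6\), and \eqref{eq:pole} forces
\(G_1=0\). This means \(dG_0/dt'=t'\), which is \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:half}
If \(t''\) is a polynomial of weight four in \(t,t'\), then \(\xi\ge1/2\).
\end{lemma}

\begin{proof}
Suppose \(\xi<1/2\). Then \eqref{eq:curve} with \(\lambda=8\) gives
\(g(C)=2\). Let \(E\) dominate \(B\). If \(a_E>0\), then
\(\rho_E\le2a_E\le2\xi<2\), so \(v\) is regular along \(E\) by
Lemma~\ref{lem:der}(b). If \(a_E=0\), then \(t,t'\) are regular and
independent on the centre of \(E\) in \(Z\). This centre is a divisor outside
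\(\dv_Z(s)\), and \(v\) is again regular. Hence \(v\) is holomorphic over a
dense open set \(B_0\) of the \((t,t')\)-plane above which \(W\) is smooth.

Fix general \(y_1,y_2\) and small \(x\ne0\) in \eqref{eq:time}, and let
\(\tau\) run once around zero. By Lemma~\ref{lem:exp}(b), this trajectory of
\(v\) projects to a closed loop in \(B_0\), and so do all nearby
trajectories. Transport by \(v\) along these loops gives automorphisms of the
compact fibres over an open set. They preserve \(t\), \(t'\) and \(s\), and
hence the holomorphic form \(\omega=s/(dt\wedge dt')\) on each fibre. They
are nontrivial, since they multiply \(x\) by \(e^{2\pi i/(\ell+1)}\).

Thus \(\omega\) descends to a cyclic quotient of \(C\) of genus one. By
Hurwitz's formula, \(\omega\) has two simple zeros \(x_1,x_2\). The
hyperelliptic involution exchanges them. It extends to a birational
involution of \(W\) sending \(s\) to \(-s\), and so preserves \(Q\). As
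\(Q|_C\le\dv\omega\), we have \(Q|_C=\frac\xi2(x_1+x_2)\). If \(b\) is the
denominator of \(\xi/2\), then \eqref{eq:curve} gives \(4\xi\ge2-1/b\). But
\(\xi<1/2\) implies \(4\xi\le2-2/b\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
It remains to exclude the two cases of Lemma~\ref{lem:twoeq}. In the notation
of that proof and of Lemma~\ref{lem:exp}(b), they have \((m,r)=(4,6)\) and
\((m,r)=(6,4)\). The polynomials in \(t,t',t''\) of weight at most \(k\) span
a space of functions of dimension \(mk^2/48+O(k)\). For such a function
\(\phi\), the product \(\tau^k\phi\) is a power series in \(\tau\) and
\(b\tau^r\), and this series is the same for all transverse components.
Require the coefficients of \(\tau^i(b\tau^r)^j\) to vanish for
\(i+rj<k/2\). These are \(k^2/(8r)+O(k)\) linear conditions. They bound the
pole along each transverse component by \(k(\ell+1)/2\le k\ell\). All other
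prime divisors of \(Z\) have \(\rho_E=a_E\), so the resulting functions lie
in \(\cE_k\).

Choose a smooth model of \(B\) over which a normal model of \(W\) is
equidimensional. Let \(\Delta\) be the largest \(\QQ\)-divisor on \(B\) whose
pullback is at most \(Q\). The functions just found are sections of
\(k\Delta\). So the nef part of \(\Delta\) has square at least
\(m/24-1/(4r)\), and
\[
 V\ge\Bigl(\frac m{24}-\frac1{4r}\Bigr)\xi.
\]
The right side is at least \(\frac18\cdot\frac12=\frac1{16}\) in the first
case, and \(\frac3{16}\cdot\frac25=\frac3{40}\) in the second. Both
contradict \(V\le1/20\). Finally, \(\chi=1-q+h^{2,0}-p_g\), so \(\chi>0\) and
\(p_g>0\) imply \(h^{2,0}>0\).
\end{proof}

\section{Proof of the volume theorem}\label{sec:volume}

\begin{lemma}\label{lem:psix}
If \(p_g>0\) and \(P_6\ge9\), then \(V\ge1/18\).
\end{lemma}

\begin{proof}
Let \(M\) be the free moving part of \(|6K_W|\). If its image is a curve, use
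\eqref{eq:pencil} with \(\mu=4/3\). If its image is a surface, then
\(M^2\equiv aC\) with \(a\ge7\). Lemma~\ref{lem:curve}, with \(\mu=1/6\) and
\(\beta=7/6\), gives \(36V\ge QM^2\ge7/3\). If the image is a threefold, then
\(M\) is special on the intersection of two general members of \(|M|\).
Clifford's theorem gives \(216V\ge M^3\ge2(P_6-3)\ge12\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose \(V\le1/20\). By \eqref{eq:known} and Theorem~\ref{thm:form}, we have
\(p_g=P_2=1\) and \(q=h^{2,0}=\chi=0\). We repeat the short enumeration of
\cite[Section 4]{CC0}, without the restriction \(P_5\le4\) made there. Write
the basket of \(Y\) as a list of coprime pairs \((b,r)=\frac1r(1,-1,b)\) with
\(0<b\le r/2\). Reid's formula \cite{Reid} reads
\[
 P_m=\frac{m(m-1)(2m-1)}{12}V+\sum_{(b,r)}\sum_{j=1}^{m-1}
 \frac{\overline{jb}\,(r-\overline{jb})}{2r}\qquad(m\ge2),
\]
where the bar denotes the residue modulo \(r\). For \(m=2\) it gives
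\(V=2-\sum b+\sum b^2/r\). As \(b^2/r\le b/2\) and \(0<V<1\), the sum
\(\sum b\) is two or three.

If \(\sum b=2\), then \(V=\sum b^2/r\), so every pair has \(r\ge20b\). The
formula gives \(P_6=15\), contrary to Lemma~\ref{lem:psix}. If \(\sum b=3\),
then \(V=\sum b^2/r-1\), and the baskets of positive volume are
\[
\begin{array}{c|c|c}
\text{basket}&\text{parameter}&V\\ \hline
2(1,2)+(1,r)&r\ge2&1/r\\
(1,2)+(1,3)+(1,r)&r=3,\ 4,\ 5&1/6,\ 1/12,\ 1/30\\
(1,r)+(2,5)&r=2,\ 3,\ 4&3/10,\ 2/15,\ 1/20\\
(1,2)+(2,7)&&1/14\\
(3,r)&r=7,\ 8&2/7,\ 1/8.
\end{array}
\]
In the first row, \(r\ge20\) gives \(P_6=9\), which is again excluded. Thus
either \(V=1/30\), or \(V=1/20\) and the basket is \((1,4)+(2,5)\). General
hypersurfaces \(X_{28}\subset\PP(1,3,4,5,14)\) and
\(X_{21}\subset\PP(1,3,4,5,7)\) are terminal and realize these two cases
\cite{IF}.
\end{proof}

\section{Canonical models at volume one twentieth}\label{sec:model}

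Let \(p_g>0\) and \(V=1/20\). By the preceding proof, \(X\) has the same
basket and plurigenera as a general \(X_{21}\):
\begin{equation}\label{eq:hilb}
 \sum_{m\ge0}P_mu^m=\frac{1+u^7+u^{14}}{(1-u)(1-u^3)(1-u^4)(1-u^5)}.
\end{equation}
In particular \((P_1,\dots,P_7)=(1,1,2,3,4,5,7)\).

Since \(20K_Y\) is Cartier, \(20K_Y^2\cdot T\) is an integer for every prime
divisor \(T\) on \(Y\) \cite[Lemma 3.12]{Yu}. Hence \(D=\dv_Z(s)\) is reduced
and prime. We also have
\begin{equation}\label{eq:values}
 a_E\in\tfrac14\ZZ\cup\tfrac15\ZZ,\qquad a_E\ne\tfrac15
\end{equation}
for every \(E\). To see the second assertion, note that the point of index
five is the quotient \(\frac15(1,4,2)\), and the coefficient \(f\) of \(s\)
has character three. If \(\ord_Ef=1/5\), the coordinates have orders
congruent to \(2/5,3/5,4/5\) modulo \(\ZZ\). As \(f\) vanishes at the origin,
this gives \(\ord_Ef\ge2/5\).

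Choose \(x\in\cE_3\setminus\cE_2\), \(y\in\cE_4\setminus\cE_3\) and
\(z\in\cE_5\setminus\cE_4\). The monomials \(1,x,y,z,x^2,xy\) have distinct
pole orders along \(D\). Complete them by \(w\) to a basis of \(\cE_7\).

\subsection{The fifth map}

\begin{lemma}\label{lem:five}
The functions \(x,y,z\) are algebraically independent.
\end{lemma}

\begin{proof}
By \eqref{eq:pencil}, no pencil has \(\mu\ge1/2\). So \(x,y\) are
independent, and the general fibre \(F\) of \(x\) is connected. Suppose that
\(x,y,z\) define a surface in \(\PP(1,3,4,5)\). The top part of its equation
has an irreducible factor vanishing on the initial forms along \(D\), and
this factor has weight at least eight. Thus the surface contains at infinity
a curve of degree at least \(8/60\), along which \(x\) has a pole of order at
least three. Lemma~\ref{lem:curve} applies with \(\mu=1/3\) and
\(\beta=2/5\). It gives \(\xi\ge2/5\) and \(V\ge\mu\beta\xi\ge4/75>1/20\).
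\end{proof}

\subsection{Exclusion of a double cover}

\begin{proposition}\label{prop:bir}
We have \(L=\CC(x,y,z,w)\).
\end{proposition}

\begin{proof}
The relation among \(x,y,z,w\) has weight \(m\ge8\). If these functions
generate a subfield of index \(\delta\), then \(\delta m/420\le V\), so
\(\delta\le2\). Also \([L:\CC(x,y,z)]\le60V=3\). Suppose \(\delta=2\). Then
\(w\in\CC(x,y,z)\). The covering involution \(\iota\) sends \(s\) to \(-s\),
and so preserves \(Q\) and \(D\).

Let \(M\) be the polar divisor of \(x,y,z\). We have
\(3/60\ge QM^2=\sum a_EM^2E\), where \(E\) runs over the divisors on the
double cover of \(\PP(1,3,4,5)\). Those at infinity contribute at least
\(M^3=2/60\). The divisors over an affine surface of weight \(d\ge3\)
contribute \(a_Ed/60\) if it is a branch surface, and \(2a_Ed/60\) otherwise.
By \eqref{eq:values}, \(a_E>0\) is possible only over a branch surface, with
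\(a_E=1/4\). There \(w\) has even order at least \(-7/4\), and so is regular.
Hence \(w\) is a polynomial in \(x,y,z\), necessarily of weight at least
eight. The contribution at infinity is then at least
\(\frac87M^3=16/420\). The remaining \(5/420\) is less than
\(\frac14\cdot\frac3{60}\), so \(a_E=0\) over every affine surface.

It follows that the normal ring \(\mathcal O(Z\setminus D)=\bigcup\cE_m\) has
invariant subring \(\CC[x,y,z]\). Its anti-invariant part is a reflexive
module of rank one over this factorial ring, and so has a generator
\(\eta\). Put \(d=-\ord_D\eta\). Since \(\cE_7\) is invariant, \(d\ge8\). As
\(D\) is prime, \(\cE_m=\cE_m^\iota\oplus\eta\,\cE_{m-d}^\iota\). Therefore
\[
 \sum(\dim\cE_m^\iota)u^m=\frac1{1+u^d}\sum P_mu^m.
\]
The zeros of \eqref{eq:hilb} are roots of unity of odd order. So this series
has a pole at a root of unity of order \(2d\ge16\).

We show that this is impossible. Take an \(\iota\)-equivariant terminal
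minimal model; its local indices are still \(1\), \(4\) and \(5\). Let
\(\mathcal Y\) be the quotient by \(\iota\) of its index-one covering stack.
Let \(\mathcal L\) be the canonical line bundle, linearized so that \(s\) is
invariant. Vanishing gives \(\dim\cE_m^\iota=\chi(\mathcal Y,\mathcal L^m)\)
for \(m\ge2\). All stabilizers of \(\mathcal Y\) have order at most ten. On an
integral closed substack whose generic stabilizer has order \(k\), the bundle
\(\mathcal L^k\) has a nonzero rational section. For a coherent sheaf
\(\mathcal F\) on that substack, the class
\([\mathcal F\otimes\mathcal L^k]-[\mathcal F]\) is thus a combination of
sheaves with smaller support. By induction on the support,
\(\sum\chi(\mathcal Y,\mathcal L^m)u^m\) has as denominator a product of
factors \(1-u^k\) with \(k\le10\). This is the required contradiction.
\end{proof}

\subsection{The canonical ring}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
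By Lemma~\ref{lem:five} and Proposition~\ref{prop:bir}, the sections
\(s,s^3x,s^4y,s^5z,s^7w\) generate the coordinate ring of a hypersurface in
\(\PP(1,3,4,5,7)\) birational to \(X\). Its degree \(m\) satisfies \(m\ge21\)
by adjunction, and \(m/420\le V\). Hence \(m=21\). This subring has the
Hilbert series \eqref{eq:hilb}, and so it is the whole canonical ring. The
values of \(p_g\), \(q\) and \(h^{2,0}\) were found in
Section~\ref{sec:volume}. Conversely, a hypersurface of degree \(21\) with
canonical singularities has canonical sheaf \(\mathcal O(1)\), and its volume
is \(21/420=1/20\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDY} P.~Bie, P.~Du and Z.~Yu,
\emph{Canonical volumes of threefolds with positive geometric genus},
arXiv:2611.14402.

\bibitem{CC0} J.~A.~Chen and M.~Chen,
\emph{The canonical volume of 3-folds of general type with \(\chi\le0\)},
J. London Math. Soc. \textbf{78} (2008), 693--706.

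\bibitem{CC3} J.~A.~Chen and M.~Chen,
\emph{Explicit birational geometry of 3-folds and 4-folds of general type, III},
Compos. Math. \textbf{151} (2015), 1041--1082.

\bibitem{Chen} M.~Chen,
\emph{A sharp lower bound for the canonical volume of 3-folds of general type},
Math. Ann. \textbf{337} (2007), 887--908.

\bibitem{HM} C.~D.~Hacon and J.~McKernan,
\emph{On Shokurov's rational connectedness conjecture},
Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem{IF} A.~R.~Iano-Fletcher,
\emph{Working with weighted complete intersections},
in: Explicit birational geometry of 3-folds,
London Math. Soc. Lecture Note Ser. \textbf{281} (2000), 101--173.

\bibitem{Jiang} Z.~Jiang,
\emph{On Severi type inequalities},
Math. Ann. \textbf{379} (2021), 133--158.

\bibitem{Reid} M.~Reid,
\emph{Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\bibitem{Yu} Z.~Yu,
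\emph{Fourteenth-canonical birationality of threefolds with positive geometric genus},
arXiv:2611.12717.

\bibitem{Zagier} D.~Zagier,
\emph{Modular forms and differential operators},
Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994), 57--75.

\end{thebibliography}
\end{document}
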